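# Global well-posedness and unique ergodicity of the FitzHugh–Nagumo bidomain equations with space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bidomain equations with FitzHugh–Nagumo transport when the current noise is white in both time and space. On bounded domains in dimensions two and three, and for Lipschitz conductivities, the renormalized equations are shown to have a unique global pathwise solution. This solution comes down from infinity, and the dynamics has exactly one invariant measure. The bidomain operator is nonlocal and no maximum principle is available for it. Uniformly local energy estimates for the intra- and extracellular potentials take its place.

## 1. Introduction

The bidomain model describes cardiac tissue as two conducting media which occupy the same region and are separated everywhere by an excitable membrane, see [CPS]. With the random activity of the ion channels modeled by current noise, it reads

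$$
\begin{aligned}
du+f(u,w)\,dt-\nabla\cdot(a_1\nabla u_i)\,dt&=I_i\,dt+h\,dW,\\
du+f(u,w)\,dt+\nabla\cdot(a_2\nabla u_e)\,dt&=-I_e\,dt+h\,dW,\\
\partial_t w=cu-bw,\qquad u&=u_i-u_e
\end{aligned}
$$

in $(0,\infty)\times G$, with $a_1\nabla u_i\cdot\mathbf n=a_2\nabla u_e\cdot\mathbf n=0$ on $\partial G$. Here $G\subset\mathbb R^d$, $d=2,3$, has outer normal $\mathbf n$, and $a_1,a_2$ are the conductivity matrices. The ionic current is
$$f(u,w)=u(u-a)(u-1)+w,\qquad 0<a<1,\quad b,c>0.$$
If the total applied current has mean zero, the potentials $u_i,u_e$ can be eliminated. This leaves

$$du+(\mathbb Au+f(u,w))\,dt=I\,dt+h\,dW,\qquad \partial_tw=cu-bw,\tag{1.1}$$

where $\mathbb A$ is the nonlocal *bidomain operator* and $I$ is an effective current.

The deterministic theory goes back to Colli Franzone and Savaré [CS]. The operator $\mathbb A$ was introduced by Bourgault, Coudière and Pierre [BCP], and its $L^p$-theory is due to Giga and Kajiwara [GK] and to Hieber and Prüss [HP]. For the stochastic system, Bendahmane and Karlsen [BK] constructed weak solutions, and Hieber, Hussein and Saal [HHS] obtained global strong solutions in critical spaces. Long-time behavior was studied in [HMS, KMS].

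All of these stochastic results concern noise which is correlated in space, so that $u$ is a function. Since channels fluctuate independently of each other, the natural idealization at the scale of the tissue is *space-time white noise*. In that case $W$ is a cylindrical Wiener process on $L^2(G)$ and $h$ is a bounded function, for instance $h=1$. The potential $u$ is then only a distribution, and (1.1) has to be renormalized. Berglund and Kuehn [BeK] did this for the Laplacian on the torus in place of $\mathbb A$. Their solutions are local in time, and they leave open whether blow-up occurs. For the bidomain operator we are not aware of even a local result.

The aim of this article is a *global* theory of (1.1) with white noise, under the assumptions of [HHS] on the domain and the conductivities. We prove the following in Theorems 5.1 and 6.1.

* After two explicit counterterms are added, the solutions with regularized noise converge on every time interval. The limit is the unique global solution of a pathwise equation.
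* The difference between $u$ and the stochastic convolution obeys a sup-norm bound which does not depend on $u(0)$. All its moments are bounded uniformly in time.
* If $I$ is constant in time, an invariant measure exists. It is unique if $1/h$ is bounded. No condition on the size of the parameters is needed.

For $d=3$, equation (1.1) is as singular as the dynamical $\Phi^4_3$ model [Ha, CC]. Pathwise global bounds for that model and its relatives rest on testing with high powers of the solution [MW, Ho], or on the maximum principle [GH, MoW, JP, BDFT, EW]. Neither tool is available for $\mathbb A$, and the basic energy estimate is supercritical, as was noted in [HHS]. Chevyrev and Gubinelli [CG] reduce such bounds by scaling to a property of the deterministic equation. Their method uses the locality of the heat operator, and they ask for an extension to nonlocal equations. The local theory is not covered by existing results either. Variable coefficients [BSS], boundaries [GeH] and rough spaces [CY] have been treated for local operators, whose heat kernels obey pointwise bounds. Here we have only $L^p$-theory.

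Our approach has three steps. First, we construct the singular products from the semigroup of $\mathbb A$. We use the paracontrolled ansatz of [GIP, CC], semigroup paraproducts in the spirit of [BB], and the Gaussian Poincaré inequality as in [LOTT]. The most singular product is treated as a random operator, an idea from [GKO]. Since this operator diverges only logarithmically, a crude estimate on step functions replaces the usual commutator estimates.

Secondly, we prove a substitute for the maximum principle, Proposition 5.3. It exploits that the system for $(u_i,u_e)$ is local, and that $u$ controls $u_e$ in uniformly local norms up to a logarithm.

Thirdly, we suppose that the regular part of $u$ reaches a large value $N$. Following [MoW], we mollify it below the scale $1/N$. Proposition 5.3, applied slightly above this scale, then gives a contradiction. Uniqueness of the invariant measure follows from a generalized coupling in the sense of [HaMS].

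## 2. Preliminaries

We write $\lesssim$ for inequalities up to constants which do not depend on the regularization parameter $\varepsilon$. The symbol $L^rB$ stands for $L^r((0,1);B)$ unless another interval is named. Balls $B_R(x)$ are intersected with $G$.

### 2.1. The bidomain operator

Throughout, $d\in\{2,3\}$, $G$ is a bounded domain of class $C^{1,1}$, and we assume:

**(BD)** The matrices $a_1,a_2\in W^{1,\infty}(G;\mathbb R^{d\times d})$ are symmetric and uniformly positive definite, and $a_1\mathbf n$ and $a_2\mathbf n$ are parallel on $\partial G$.

The conormal realizations $A_k$ of $-\nabla\cdot a_k\nabla$ on functions of mean zero then have a common domain. One sets $\mathbb A=(A_1^{-1}+A_2^{-1})^{-1}=A_2(A_1+A_2)^{-1}A_1$, and $\mathbb A1=0$. We put
$$A=1+\mathbb A,\qquad P_t=e^{-tA},\qquad L=\partial_t+A.$$

**Proposition 2.1** ([HP], see also [HHS, Section 2.1]). *The operator $\mathbb A$ is self-adjoint and nonnegative in $L^2(G)$. For $1<p<\infty$, $A$ is invertible in $L^p(G)$ and has a bounded $H^\infty$-calculus of angle $0$. Moreover $D(A^{s/2})\subset H^{s,p}(G)$ for $0\le s\le2$, with equality if $s<1+1/p$.*

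By the Gagliardo–Nirenberg inequality and $d\le3$, it follows that

$$\|A^nP_t\|_{L^p\to L^q}\lesssim t^{-n-\frac32(\frac1p-\frac1q)}e^{-t/2},\qquad 1<p<\infty,\quad p\le q\le\infty.\tag{2.1}$$

In particular, $P_t$ has a symmetric kernel with $\|P_t(x,\cdot)\|_{L^3}\lesssim t^{-1}e^{-t/2}$.

Let $\mathfrak a$ be the form of $\mathbb A$ on $H^1(G)$. For $u\in H^1(G)$ let $\mathcal Mu\in H^1(G)$ be the solution with mean zero of
$$\int(a_1+a_2)\nabla\mathcal Mu\cdot\nabla z=\int a_1\nabla u\cdot\nabla z,\qquad z\in H^1(G).$$
Set $u_2=\mathcal Mu$ and $u_1=u-u_2$. These play the roles of $-u_e$ and $u_i$. The next lemma contains all the locality that we shall use.

**Lemma 2.2.**

(a) *$\mathcal M$ is bounded in $H^1$ and in $L^2$, and $\mathfrak a(u,z_1+z_2)=\sum_k\int a_k\nabla u_k\cdot\nabla z_k$ for all $z_1,z_2\in H^1$.*

(b) *For $0<R\le1$ and $x\in\overline G$,*
$$\|\mathcal Mu\|_{L^2(B_R(x))}\lesssim\sum_{0\le j\le C+\log_2(1/R)}2^{-jd/2}\|u\|_{L^2(B_{2^{j+3}R}(x))}.$$

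(c) *For $0<\theta\le\frac12$ and $t\le1$, $\ \big\||x-\cdot|^\theta P_t(x,\cdot)\big\|_{L^3}\lesssim t^{-1+\theta/8}$.*

*Proof.* (a) The bound in $H^1$ is clear. For $g\in L^2$ of mean zero, $z=(A_1+A_2)^{-1}g$ lies in $D(A_1)$ by (BD). Hence $\langle\mathcal Mu,g\rangle=\langle u,A_1z\rangle$, which gives the bound in $L^2$. For $u\in D(\mathbb A)$ we have $A_1u_1=A_2u_2=\mathbb Au$, and the identity follows by density.

(b) Take a smooth partition of unity $(\chi_j)$ with $\chi_0$ supported in $B_{8R}$ and $\chi_j$ supported in $B_{2^{j+3}R}\setminus B_{2^{j+1}R}$. For $j\ge1$, the function $\mathcal M(\chi_ju)$ solves the homogeneous conormal problem for $a_1+a_2$ in $B_{2^{j+1}R}$. Moser's local bound and (a) give
$$\sup_{B_R}|\mathcal M(\chi_ju)|\lesssim(2^jR)^{-d/2}\|\chi_ju\|_{L^2}.$$
Sum over $j$, using (a) for $j=0$.

(c) Let $\varrho=|x-\cdot|$. By (a),
$$\mathfrak a(u,\varrho z)-\mathfrak a(\varrho u,z)=\sum_k\int a_k\nabla\varrho\cdot(z_k\nabla u_k-u_k\nabla z_k),$$
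which is at most $C(\|u\|_{H^1}\|z\|_{L^2}+\|u\|_{L^2}\|z\|_{H^1})$. Let $\|g\|_{L^2}=1$ and $e=P_t(\varrho g)-\varrho P_tg$. Differentiating $s\mapsto\langle\varrho P_sg,P_{t-s}g'\rangle$ shows that $\|e\|_{L^2}\lesssim t^{1/2}$. Also $\|e\|_{H^{1,6}}\lesssim t^{-1}$. Therefore
$$|P_t(\varrho g)(x)|=|e(x)|\lesssim\|e\|_{L^2}^{1/4}\|e\|_{H^{1,6}}^{3/4}\lesssim t^{-3/4+1/8}.$$
This bounds $\|\varrho P_t(x,\cdot)\|_{L^2}$. Conclude by Hölder's inequality and the bound $\|P_t(x,\cdot)\|_{L^q}\lesssim t^{-\frac32(1-1/q)}$, where $\frac13=\frac\theta2+\frac{1-\theta}q$. ∎

### 2.2. Besov spaces and paraproducts

For $|s|<2$ and $1<p\le\infty$, let $B^s_p$ be the completion of $\mathcal S=\bigcap_nD(A^n)$ under
$$\|f\|_{s,p}=\sup_{t>0}t^{1-s/2}\|AP_tf\|_{L^p}.$$
We write $\mathcal C^s=B^s_\infty$ and $\|f\|_s=\|f\|_{s,\infty}$. The following facts are standard consequences of Proposition 2.1, (2.1) and the identity $P_tf=\int_t^\infty AP_\tau f\,d\tau$, cf. [Lu]. In them $\kappa>0$ is arbitrary. It absorbs the loss incurred by reaching $p=\infty$ through large finite $p$.

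For $p\le q$ we have $B^s_q\subset B^s_p\subset B_q^{s-3/p+3/q}$. For $p<\infty$ and $s\ge 0$ we have $B_p^{s+\kappa}\subset D(A^{s/2})\subset B^s_p$. Further, $\mathcal C^\kappa\subset L^\infty\subset\mathcal C^{-\kappa}$, and $\mathcal C^{s+\kappa}\subset C^s(\overline G)\subset\mathcal C^{s-\kappa}$ for $0<s<1$. The embedding $\mathcal C^{s+\kappa}\subset\mathcal C^s$ is compact. For $t\le1$ and $s\le s'$,

$$
\begin{aligned}
\|P_tf\|_{s',p}&\lesssim t^{(s-s')/2}\|f\|_{s,p},&\|f-P_tf\|_{s,p}&\lesssim t^{(s'-s)/2-\kappa}\|f\|_{s',p}\quad(s'\le s+2),\\
\|P_tf\|_{L^p}&\lesssim t^{s/2}\|f\|_{s,p}\quad(s<0),\quad&\|f-P_tf\|_{L^p}&\lesssim t^{s/2}\|f\|_{s,p}\quad(s>0).
\end{aligned}\tag{2.2}
$$

Let $Kf(t)=\int_0^tP_{t-\tau}f(\tau)\,d\tau$. Let $s\le s'$, $r\le r'$ and $\vartheta=1-\frac{s'-s}2-\frac1r+\frac1{r'}>0$. On an interval of length $\tau\le1$, Young's inequality gives

$$\|Kf\|_{L^{r'}B^{s'}_p}\lesssim\tau^{\vartheta}\|f\|_{L^rB^s_p},\qquad\|Kf\|_{C^\gamma B^{s'}_p}\lesssim\tau^{\vartheta-\gamma-\kappa}\|f\|_{L^rB^s_p}.\tag{2.3}$$

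The second estimate is for $r'=\infty$ and $\gamma<\min\{\vartheta,1-s'/2\}$.

Put $J_j=P_{4^{-j}}$ for $j\ge0$, $J_{-1}=0$ and $\Delta_j=J_j-J_{j-1}$. Define
$$g\prec Z=\sum_{j\ge0}\Delta_j(J_jg\cdot Z),\qquad g\succeq Z=\sum_{j\ge1}J_{j-1}(\Delta_jg\cdot Z).$$
The partial sums of $g\prec Z+g\succeq Z$ telescope to $J_n(J_ng\cdot Z)$. Hence $gZ=g\prec Z+g\succeq Z$ for Hölder continuous $g$ and bounded $Z$. For distributions $Z$, this identity defines the product by means of the next lemma.

**Lemma 2.3.** *Let $0<s<\frac32$, $0<s'<2$ and $p,p_1,p_2\in[2,\infty]$ with $\frac1p=\frac1{p_1}+\frac1{p_2}$. For small $\kappa>0$,*

$$\|J_{j-1}(\Delta_jg\cdot Z)\|_{L^p}\lesssim2^{j(s-s'+\kappa)}\|g\|_{s',p_1}\|Z\|_{-s,p_2},\tag{2.4}$$

$$\|g\prec Z\|_{-s-\kappa,p}\lesssim\|g\|_{L^{p_1}}\|Z\|_{-s,p_2},\qquad\|g\succeq Z\|_{L^p}\lesssim\|g\|_{s+\kappa,p_1}\|Z\|_{-s,p_2}.\tag{2.5}$$

*Proof.* Let first $p_1,p_2<\infty$, and take $s_1<\frac32$ slightly larger than $s$. By (2.2), $\|A^{-s_1/2}Z\|_{L^{p_2}}\lesssim\|Z\|_{-s,p_2}$. Since $s_1<1+1/p_2'$, Proposition 2.1 yields
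$$|\langle Z,\Psi\rangle|\lesssim\|Z\|_{-s,p_2}\|\Psi\|_{H^{s_1,p_2'}},$$
with no boundary condition on $\Psi$. Take $\Psi=J_jg\cdot P_\tau\zeta$, where $\zeta\in L^{p'}$ and $\tau$ is comparable to $4^{-j}$. Each derivative of either factor, up to order two, costs $2^j$. By interpolation and duality,
$$\|P_\tau(J_jg\cdot Z)\|_{L^p}\lesssim2^{js_1}\|g\|_{L^{p_1}}\|Z\|_{-s,p_2}.$$
For $\Delta_jg$ in place of $J_jg$, the factor $\|g\|_{L^{p_1}}$ improves to $2^{-js'}\|g\|_{s',p_1}$. An infinite exponent is replaced by a large finite one, and the lost integrability is recovered by applying (2.1) to a factor $P_{\tau/2}$. This proves (2.4) and the bound for $\succeq$.

For $\prec$, write $\Delta_j=\tilde\Delta_jP_{4^{-j}/2}$. For $p<\infty$ we have $\|AP_t\tilde\Delta_j\|_{L^p\to L^p}\lesssim t^{-1}\min\{1,4^{-j}/t\}$, and we sum over $j$. The case $p=\infty$ follows by embedding. ∎

## 3. The renormalized noise

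Let $h\in L^\infty(G)$ and let $W$ be a two-sided cylindrical Wiener process on $L^2(G)$. For $0<\varepsilon\le1$ set
$$X(t)=\int_{-\infty}^tP_{t-s}h\,dW(s),\qquad X_\varepsilon=P_\varepsilon X,\qquad C_\varepsilon(t,x,y)=\mathbb E\,X_\varepsilon(t,x)X_\varepsilon(0,y).$$
The counterterms are the bounded deterministic functions
$$\lambda_\varepsilon(x)=C_\varepsilon(0,x,x),\qquad\mu_\varepsilon(x)=2\int_0^\infty\!\!\int_GP_t(x,y)\,C_\varepsilon(t,x,y)^2\,dy\,dt.$$
We usually drop the index $\varepsilon$. On the time interval $[0,1]$ define
$$V=X^2-\lambda,\qquad Y=K(X^3-3\lambda X),\qquad\Theta=Y\succeq V-3\mu X,\qquad\mathcal T\varphi=K(\varphi\prec V)\succeq V-\mu\varphi.$$
The operator $\mathcal T$ is causal: if $\varphi$ vanishes up to time $t$, then so does $\mathcal T\varphi$. It will act on the spaces $\mathcal X_r^\theta$ with norm
$$\|\varphi\|_{L^rC^\theta(\overline G)}+\sup_{0<\tau<1}\tau^{-\theta}\|\varphi(\cdot+\tau)-\varphi\|_{L^r((0,1-\tau);L^\infty)}.$$

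We say that a family indexed by $\varepsilon$ *converges in* a Banach space $B$ if, for every $n<\infty$, it is bounded in $L^n(\Omega;B)$ and Cauchy there as $\varepsilon\to0$. It *converges in $B_p^{s-}$* if for every $\kappa>0$ it converges in $C^\gamma([0,1];B_p^{s-\kappa})$ for some $\gamma>0$. Bounded multilinear maps preserve convergence.

**Proposition 3.1.** *The families $X$, $XY$ and $XY^2$ converge in $\mathcal C^{-1/2-}$, $V$ converges in $\mathcal C^{-1-}$, and $Y$ converges in $\mathcal C^{1/2-}$. For some $\gamma>0$, $K\Theta$ converges in $C^\gamma\mathcal C^{11/10}$, and $\int_0^te^{-b(t-s)}X(s)\,ds$ converges in $C^\gamma\mathcal C^{1/5}$. Finally, $\mathcal T$ converges in $\mathcal L(\mathcal X_r^\theta,L^{r'}\mathcal C^{-\theta})$ for $0<\theta\le\frac12$ and $1\le r'<r<\infty$.*

Let $\delta$ denote the Malliavin derivative, viewed as a random linear map on $\mathcal H=L^2(\mathbb R\times G)$. When we say that $\delta F$ converges in $B$, we mean in $\mathcal L(\mathcal H,B)$. For a centered real variable $F$ in a fixed finite sum of Wiener chaoses, the Poincaré inequality and hypercontractivity [NP] give

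$$\|F\|_{L^n(\Omega)}\lesssim\|\delta F\|_{L^2(\Omega;\mathcal H^*)}.\tag{3.1}$$

**Lemma 3.2.** *Let $F$ be a centered random function of $(t,x)$ in a fixed finite sum of chaoses. For $\gamma,\kappa>0$ and $n<\infty$,*
$$\|F\|_{L^n(\Omega;C^{\gamma/2}\mathcal C^{s-\kappa})}\lesssim\|\delta F\|_{L^2(\Omega;\mathcal L(\mathcal H,C^\gamma\mathcal C^s))}.$$

*Proof.* Normalize the right side to one. By (3.1), the variable $AP_\tau(F(t)-F(t'))(x)$ has $L^q(\Omega)$-norm at most $C\tau^{s/2-1}|t-t'|^\gamma$. Integrate over $x$ and sum over dyadic $\tau$. This gives
$$\|F(t)-F(t')\|_{L^q(\Omega;B_q^{s-\kappa/2})}\lesssim|t-t'|^\gamma,$$
and $F(0)$ is bounded in the same way. For large $q$, conclude by embedding and Kolmogorov's criterion. ∎

The derivative of $X_\varepsilon$ in the direction $\zeta\in\mathcal H$ is
$$H=P_\varepsilon\int_{-\infty}^tP_{t-s}h\zeta(s)\,ds.$$
By maximal regularity the integral lies in $H^1L^2\cap L^2D(A)$. By interpolation it lies in $C^\gamma D(A^{1/2-\gamma})$ for $\gamma\le\frac12$ and in $L^\rho D(A^{1/2+1/\rho})$ for $\rho\ge2$. Interpolating between $C^{1/2}L^2$ and $L^3H^{5/3}$ bounds its time increments in $L^3H^{8/5}$ by $C\tau^{1/50}$. Giving up a little spatial regularity, we find that

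$$H\ \text{ converges in }\ B_2^{1-},\quad L^\rho B_2^{1+1/\rho}\ \ (2\le\rho<\infty),\quad L^2B_2^{7/4}\quad\text{and}\quad\mathcal X_3^{1/50}.\tag{3.2}$$

**Lemma 3.3.** *The assertions of Proposition 3.1 hold for $X,V,Y,XY,XY^2$ and the time integral. Moreover, $\delta V$ converges in $B_6^{-1/2-}$. For every $\kappa>0$, the families $2^{k(1/2-\kappa)}X\Delta_kY$ converge in $L^\infty\mathcal C^{-1/2-\kappa}$, uniformly in $k$.*

*Proof.* All these objects are centered, by parity or by orthogonality of the chaoses. By Lemma 3.2, applied also to differences, it suffices to treat their derivatives. The claims on $X$ and on its time integral follow from (3.2), because $B_2^s\subset\mathcal C^{s-3/2}$.

The space $B_2^{1-}$ embeds into $L^q$ for all $q<6$ and into $B_q^{s}$ with some $s>\frac12$ for all $q<3$. So (2.5) shows that the products

$$B_2^{1-}\times\mathcal C^{-1/2-}\to B_6^{-1/2-}\subset\mathcal C^{-1-},\qquad B_6^{1/2+2\kappa}\times\mathcal C^{-1/2-\kappa}\to\mathcal C^{-1/2-2\kappa}\tag{3.3}$$

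are bounded. For the second one, use $B_6^{1/2+2\kappa}\subset L^\infty$ and $L^6\subset\mathcal C^{-1/2}$. The first one handles $\delta V=2XH$.

Next, $\delta Y=3K(H\prec V+H\succeq V)$. Here $H\prec V$ converges in $B_6^{-1-}$. By (3.2), $H\succeq V$ converges in $L^\rho L^2\subset L^\rho B_6^{-1}$ for all $\rho<\infty$. By (2.3), $\delta Y$ converges in $B_6^{1-}\subset\mathcal C^{1/2-}$.

We have $\delta(X\Delta_kY)=H\Delta_kY+X\Delta_k\delta Y$. The first term is $O(2^{-k(1/2-\kappa)})$ in $L^q$ for all $q<6$. The second is controlled by (3.3) and
$$\|\Delta_k\delta Y\|_{1/2+2\kappa,6}\lesssim2^{-k(1/2-4\kappa)}\|\delta Y\|_{1-\kappa,6}.$$
As $\kappa$ is arbitrary, this proves the last claim. Summation over $k$ gives the claim on $XY$. Finally, $\delta(XY^2)=HY^2+2(XY)\delta Y$, and (3.3) applies once more. ∎

**Lemma 3.4.** *The assertion of Proposition 3.1 holds for $\mathcal T$.*

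*Proof.* Let $S_k\varphi=J_{k-1}(\Delta_kK(\varphi\prec V)\cdot V)$ and $\bar S_k=S_k-\mathbb ES_k$. Then $\mathcal T=\sum_k\bar S_k+\mathbb E\mathcal T$.

*Step 1: the fluctuation.* By (2.3)–(2.5), for every $\kappa>0$,

$$\|S_k\varphi\|_{L^rL^\infty}\lesssim2^{\kappa k}\|V\|^2_{L^\infty\mathcal C^{-1-\kappa/5}}\|\varphi\|_{L^rL^\infty}.\tag{3.4}$$

The underlying estimate is bilinear in $V$, so each $S_k$ converges. It remains to find a summable bound for $\bar S_k$ which is uniform in $\varepsilon$.

Fix a deterministic $\varphi$ with $|\varphi|\le1$. The derivative $\delta S_k\varphi$ has two terms. In one of them, $K(\varphi\prec\delta V)\in L^\infty B_6^{3/2-\kappa}$ is paired with $V$. In the other, $K(\varphi\prec V)\in L^\infty\mathcal C^{1-\kappa}$ is paired with $\delta V\in B_6^{-1/2-}$. By (2.4), both terms are $O(2^{-k/3})$ in $L^\infty L^6$. So (3.1) and (2.1) give, for all $m,t,x$,

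$$\|J_m\bar S_k\varphi(t,x)\|_{L^n(\Omega)}\lesssim2^{m/2-k/3}.\tag{3.5}$$

Now let $\varphi$ be any element of the unit ball of $\mathcal X_r^\theta$. Let $\varphi_m$ be obtained by averaging it over the dyadic space-time cells $\Sigma$ of side $2^{-m}$. There are $O(2^{4m})$ cells, and
$$\|\varphi-\varphi_m\|_{L^rL^\infty}\lesssim2^{-m\theta},\qquad|\varphi_m|\le2^m.$$
Write
$$\bar S_k\varphi=\bar S_k(\varphi-\varphi_m)+(1-J_m)\bar S_k\varphi_m+J_m\bar S_k\varphi_m.$$
By (3.4) and (2.2), the first two terms are bounded in $L^r\mathcal C^{-\theta}$ by $2^{\kappa k-m\theta/4}$ times a variable with bounded moments. For large $q$, the third term is bounded by
$$C2^m\sum_\Sigma\|J_m\bar S_k1_\Sigma\|_{L^q((0,1)\times G)}.$$
This variable does not depend on $\varphi$, and by (3.5) its norm in $L^n(\Omega)$ is $O(2^{6m-k/3})$. Choose $m=\lfloor k/20\rfloor$ and $\kappa<\theta/80$. Then the moments of the operator norm of $\bar S_k$ decay geometrically.

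*Step 2: the mean.* We have
$$C_\varepsilon(t,x,\cdot)=\int_\varepsilon^\infty P_\tau\big(h^2P_{t+\tau}(x,\cdot)\big)\,d\tau,$$
and the integrand has $L^3$-norm at most $C(t+\tau)^{-1}e^{-\tau/2}$. Hence $Q_\varepsilon(t,x,y)=\mathbb EV(t,x)V(0,y)=2C_\varepsilon(t,x,y)^2$ satisfies, for every $\kappa>0$ and $\varepsilon'\le\varepsilon$,

$$\|Q_\varepsilon(t,x,\cdot)\|_{L^{3/2}}+\varepsilon^{-\kappa/2}\|(Q_\varepsilon-Q_{\varepsilon'})(t,x,\cdot)\|_{L^{3/2}}\lesssim1+t^{-\kappa}.\tag{3.6}$$

The operator $\mathbb E\mathcal T$ is linear in $Q$. So it suffices to bound it using only the first estimate in (3.6). We split
$$\mathcal T\varphi=\big[VK(\varphi V)-\mu\varphi\big]-K(\varphi V)\prec V-K(\varphi\succeq V)\succeq V.$$

The mean of the bracket at $(t,x)$ equals
$$\int_0^t\!\!\int P_\tau(x,y)Q(\tau,x,y)\big(\varphi(t-\tau,y)-\varphi(t,x)\big)\,dy\,d\tau-\varphi(t,x)\int_t^\infty\!\!\int P_\tau(x,y)Q(\tau,x,y)\,dy\,d\tau.$$
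By Hölder's inequality and Lemma 2.2(c), this is at most a constant times
$$\int_0^t\tau^{-1-\kappa}\Big(\|\varphi(t-\tau)-\varphi(t)\|_{L^\infty}+\tau^{\theta/8}\|\varphi(t)\|_{C^\theta}\Big)d\tau+t^{-\kappa}\|\varphi(t)\|_{L^\infty}.$$
For small $\kappa$, the last expression is bounded in $L^{r'}(0,1)$.

The mean of the second term is $\sum_j\Delta_jf_j$ with $f_j=\mathbb E[V\cdot J_jK(\varphi V)]$. Here
$$\|f_j\|_{L^rL^\infty}\lesssim\int_0^1(\tau+4^{-j})^{-1}\tau^{-\kappa}d\tau\lesssim4^{\kappa j}.$$
The series converges in $L^r\mathcal C^{-\theta}$, since $\|\Delta_jf\|_{-\theta}\lesssim2^{-j\theta/4}\|f\|_{L^\infty}$.

The mean of the third term is $\sum_{j,k\ge1}J_{k-1}\mathbb E[V\cdot\Delta_kKJ_{j-1}(\Delta_j\varphi\cdot V)]$. By (2.1),
$$\sum_k\|\Delta_kP_\tau J_{j-1}\|_{L^{3/2}\to L^\infty}\lesssim\sum_k\frac{4^{-k}}{(\tau+4^{-j}+4^{-k})^2}\lesssim\frac1{\tau+4^{-j}}.$$
The operators $J_{k-1}$ are uniformly bounded on $L^q$. So, for large $q$, this term is bounded in $L^rL^q\subset L^r\mathcal C^{-\theta}$ by
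$$C\sum_j4^{\kappa j}\|\Delta_j\varphi\|_{L^rL^\infty}\lesssim\sum_j4^{\kappa j}2^{-j\theta/2}<\infty.\qquad∎$$

*Proof of Proposition 3.1.* Only $K\Theta$ is left. It is centered by parity, and
$$\delta\Theta=3\mathcal TH+3K(H\succeq V)\succeq V+2\sum_{k\ge1}J_{k-1}\big((X\Delta_kY)H\big).$$
By (3.2) and Lemma 3.4, the first term converges in $L^{5/2}\mathcal C^{-1/50}$.

In the second term, $K(H\succeq V)$ converges in $B_2^{2-}\subset B_5^{11/10-}$. So this term converges in $L^\infty L^5\subset L^\infty\mathcal C^{-3/5}$.

In the third term, $(X\Delta_kY)H$ is $O(2^{-k(1/2-\kappa)})$ in $L^\infty\mathcal C^{-1-\kappa}$, by Lemma 3.3 and (3.3). Passing to $\mathcal C^{-3/5}$ by means of $J_{k-1}$ costs $2^{k(2/5+\kappa)}$, so the series converges in $L^\infty\mathcal C^{-3/5}$.

By (2.3), $\delta K\Theta$ converges in $C^\gamma\mathcal C^{23/20}$ for some $\gamma>0$, and Lemma 3.2 applies. ∎

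## 4. Local existence and stability

Let $I\in L^\infty(\mathbb R_+;L^6(G))$ be deterministic and put $\bar u=(a+1)/3$. The renormalized bidomain equations are

$$du+(\mathbb Au+f(u,w))\,dt=\big((3\lambda_\varepsilon-9\mu_\varepsilon)(u-\bar u)+I\big)dt+P_\varepsilon h\,dW,\qquad\partial_tw=cu-bw.\tag{4.1}$$

The initial data $(u_0,w_0)$ are taken in $\mathcal E=\mathcal C^{-3/5}\times L^6(G)$. A *solution* of (4.1) is a mild solution with $u\in L^3_{\rm loc}([0,\infty);L^\infty)$.

We have $f(u,w)=(u-\bar u)^3+(1-\alpha)(u-\bar u)-\beta+w$ with $\alpha=1-a+3\bar u^2$ and $\beta=2\bar u^3-a\bar u$. On $[0,1]$ write
$$u=\bar u+X+\varphi,\qquad\varphi=v-\hat Y,\qquad\hat Y=Y-3K\Theta,\qquad v(0)=v_0=u_0-\bar u-X(0).$$
Then $w=w^X+\omega$, where
$$w^X(t)=c\int_0^te^{-b(t-s)}(\bar u+X-\hat Y)\,ds,\qquad\omega(t)=e^{-bt}w_0+c\int_0^te^{-b(t-s)}v\,ds.$$
The first equation in (4.1) becomes
$$L\varphi=-(X^3-3\lambda X)-3V\varphi-3X\varphi^2-\varphi^3+(\alpha-9\mu)(X+\varphi)+\beta+I-w.$$
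Now insert $V\varphi=\varphi\prec V+v\succeq V-\Theta-3\mu X+3(K\Theta)\succeq V$. The terms $\Theta$ and $\mu X$ cancel, and we obtain

$$Lv=-3\varphi\prec V-3v\succeq V-9\mu\varphi-v^3+Z_2v^2+Z_1v+Z_0-\omega,\tag{4.2}$$

where
$$Z_2=3\hat Y-3X,\qquad Z_1=6X\hat Y-3\hat Y^2+\alpha,$$
$$Z_0=\hat Y^3-3X\hat Y^2-9(K\Theta)\succeq V+\alpha(X-\hat Y)+\beta+I-w^X.$$

From now on $\kappa>0$ is fixed and small. By Proposition 3.1 and (2.5), the following objects converge:

* $V$ in $L^\infty\mathcal C^{-1-\kappa}$, and $Z_0,Z_1,Z_2$ in $L^\infty\mathcal C^{-1/2-\kappa}$;
* $\hat Y$ in $C^\kappa([0,1]\times\overline G)$, $X$ in $C([0,1];\mathcal C^{-11/20})$, and $w^X$ in $C([0,1];\mathcal C^{1/5})$;
* $\mathcal T$ in $\mathcal L(\mathcal X_3^\kappa,L^2\mathcal C^{-\kappa})$ and in $\mathcal L(\mathcal X^\kappa_{2/\kappa},L^{1/\kappa}\mathcal C^{-\kappa})$.

Let $\mathfrak n$ be one plus the sum of these norms. Its moments are bounded uniformly in $\varepsilon$. We denote by $\mathcal D$ the collection of these objects together with $(v_0,w_0)\in\mathcal E$. We call $\mathcal D$ the *data*, and allow the limits $\varepsilon=0$ as well.

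Our unknown is the right side of (4.2), split as
$$F=(F_1,F_2)\in\mathbb F=L^3\mathcal C^{-1-2\kappa}\times L^1\mathcal C^{-3/5}.$$
Given $F$, set $v^\sharp=P_\cdot v_0+KF_2$ and $v=v^\sharp+KF_1$, and define $\varphi$ and $\omega$ as above. Consider

$$F=\Phi(F,\mathcal D)+(0,g),\qquad\begin{cases}\Phi_1=-3\varphi\prec V,\\ \Phi_2=9\mathcal T\varphi-3v^\sharp\succeq V-v^3+Z_2v^2+Z_1v+Z_0-\omega.\end{cases}\tag{4.3}$$

The additional current $g\in L^1\mathcal C^{-3/5}$ is zero until Section 6.

For $\varepsilon>0$, the functions $V$ and $\mu$ are bounded, and $F_1=\Phi_1$ implies $9\mathcal T\varphi-3v^\sharp\succeq V=-3v\succeq V-9\mu\varphi$. Solutions of (4.3) then correspond bijectively to solutions of (4.1) on $[0,1]$ with current $I+g$. For $\varepsilon=0$, equation (4.3) is the definition of the equation with white noise. In all cases, $F$ and $\mathcal D$ determine $(u,w)\in C([0,1];\mathcal E)$ in a Lipschitz continuous way.

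**Lemma 4.1.** *$\Phi$ is causal. It is a continuous polynomial in $(F,\mathcal D)$ with values in $L^{33/10}\mathcal C^{-1-2\kappa}\times L^{11/10}\mathcal C^{-3/5}$.*

*Proof.* By (2.2) and (2.3), $v^\sharp\in L^r\mathcal C^s$ if $s\ge0$ and $\frac1r>\frac s2+\frac3{10}$. The same holds for $v$ if $s\le\frac45$. Thus
$$v\in L^{33/10}L^\infty\cap L^{33/20}\mathcal C^{3/5},\qquad v^\sharp\in L^{11/10}\mathcal C^{6/5}.$$
We also have $v\in\mathcal X_3^\kappa$. Indeed,
$$v(t+\tau)-v(t)=(P_\tau-1)v(t)+\int_t^{t+\tau}P_{t+\tau-s}(F_1+F_2)\,ds.$$
In $L^3L^\infty$, the first term is $O(\tau^\kappa)$ by (2.2), and the second is $O(\tau^{1/30})$ by Young's inequality. The claim now follows from (2.5) and $\|v^2\|_{C^{11/20}}\lesssim\|v\|_{L^\infty}\|v\|_{3/5}$. ∎

**Proposition 4.2.** *For every $\Gamma\ge1$ there are $\tau_0,\eta,C>0$ such that the following holds for data of norm at most $\Gamma$.*

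(a) *For $g=0$, equation (4.3) has a solution on $[0,\tau_0]$ with $\|F\|_{\mathbb F}\le1$.*

(b) *Let $F$ and $\tilde F$ solve (4.3) on $[0,t_1]$ for $(\mathcal D,g)$ and $(\tilde{\mathcal D},\tilde g)$, respectively. Assume $\|F\|_{\mathbb F}\le\Gamma$ and*
$$e_0:=\|\mathcal D-\tilde{\mathcal D}\|+\|g-\tilde g\|_{L^1\mathcal C^{-3/5}}\le\eta.$$
*Then $\|F-\tilde F\|_{\mathbb F}\le Ce_0$. In particular, solutions are unique.*

*Proof.* On an interval of length $\tau$, the norm of $\mathbb F$ is at most $\tau^{1/33}$ times the norm in Lemma 4.1. So (a) follows from the contraction principle.

For (b), let $e(t)$ be the norm of $F-\tilde F$ on $[0,t]$, which is continuous in $t$, and set $e(t)=0$ for $t\le0$. As long as $e(t)\le1$, causality and Lemma 4.1 give
$$e(t)\le e(t-\tau)+C\tau^{1/33}e(t)+Ce_0.$$
Choose $\tau$ with $C\tau^{1/33}\le\frac12$ and iterate. If $\eta$ is small, then $e$ never reaches $1$. ∎

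## 5. Global existence for $d=2$ and $d=3$

Our main result is the following.

**Theorem 5.1.** *Let $d\in\{2,3\}$, assume (BD), and let $h\in L^\infty(G)$ and $I\in L^\infty(\mathbb R_+;L^6(G))$.*

(a) *For all $(u_0,w_0)\in\mathcal E$ and $\varepsilon\in(0,1]$, equation (4.1) has a unique global solution. For every $T>0$, these solutions converge in probability in $C([0,T];\mathcal E)$ as $\varepsilon\to0$, uniformly on bounded sets of initial data, to an adapted process $(u,w)$.*

(b) *Almost surely, the limiting equation (4.3) has a unique solution on $[0,1]$ for all initial data, and likewise on each $[n,n+1]$. The process $(u,w)$ is the concatenation of these solutions. It depends on $(u_0,w_0)$ in a locally Lipschitz way.*

(c) *For every $\nu>\frac12$ there is a random variable $\mathfrak m$ with finite moments of all orders, independent of the initial data, such that*
$$\|u(t)-X(t)\|_{L^\infty}\le\big(\mathfrak m+C\|w_0\|_{L^6}^{1/2}\big)t^{-\nu},\qquad0<t\le1.$$
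*Moreover, for every $n<\infty$,*
$$\sup_{t\ge1}\mathbb E\big(\|u(t)-X(t)\|_{L^\infty}^n+\|w(t)\|_{L^6}^n\big)\le C_n\big(1+\|w_0\|_{L^6}^n\big).$$

**Remark 5.2.** For $a_1=a_2=2\,\mathrm{Id}$, the operator $-\mathbb A$ is the Neumann Laplacian. So the theorem also excludes blow-up for the FitzHugh–Nagumo system of [BeK], here posed on a domain. In contrast to [BeK] and to the three-dimensional theorem of [HHS], no differentiability of $w_0$ is required. The counterterms depend on $x$ and are tied to the regularization $P_\varepsilon$. We make no claim about other regularizations.

For the heat operator, the maximum principle turns a bound $|g|\le R^{-3}$ in $L\psi+\psi^3=g$ into $|\psi|\lesssim R^{-1}$ after a time $R^2$. For the bidomain operator we show that this remains true on average over balls of radius $R$, up to a logarithm.

**Proposition 5.3** (Substitute for the maximum principle). *Let $0<R\le\frac12$, $\Lambda=\log(2/R)$ and $\mathcal I=[t_0-R^2,t_0]$. Suppose that $\psi\in H^1(\mathcal I;H^1(G))$ satisfies*
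$$L\psi+\psi^3=g,\qquad\int_{\mathcal I}\|g\|_{L^\infty}^2\,dt\le R^{-4}.$$
*Then $\int_{B_R(x)}\psi(t_0)^4\lesssim\Lambda^8R^{d-4}$ for all $x\in\overline G$.*

*Proof.* Let $(x_i)$ be a maximal $R/2$-separated set in $\overline G$. Take cutoffs $\eta_i$ which equal $1$ on $B_R(x_i)$, are supported in $B_{2R}(x_i)$, and satisfy $|\nabla\eta_i|\le1/R$. Write $\langle z\rangle_i=R^{-d}\int\eta_i^2z$. A ball of radius $2^jR$ is covered by $O(2^{jd})$ of the balls $B_R(x_i)$. So Lemma 2.2(b) gives

$$R^{-d}\int_{B_{2R}(x_i)}(z_1^2+z_2^2)\lesssim\Lambda^2\max_l\langle z^2\rangle_l,\qquad z_2=\mathcal Mz,\quad z_1=z-z_2.\tag{5.1}$$

By Minkowski's inequality, (5.1) also holds for time integrals against a nonnegative weight, with the maximum taken after the integration. Put
$$y_i=\langle\psi^2\rangle_i,\qquad y=\max_iy_i,\qquad e_i=\Big\langle\tfrac12\sum_ka_k\nabla\psi_k\cdot\nabla\psi_k+\tfrac12\psi^2+\tfrac14\psi^4\Big\rangle_i.$$

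Test the equation with $\eta_i^2\psi=\eta_i^2\psi_1+\eta_i^2\psi_2$ and use Lemma 2.2(a). The error term is
$$-2R^{-d}\sum_k\int\eta_i\psi_k\,a_k\nabla\psi_k\cdot\nabla\eta_i.$$
Young's inequality, (5.1) and $y_i^2\lesssim\langle\psi^4\rangle_i$ yield, for some $c_1>0$,

$$y_i'+c_1(e_i+y_i^2)\le C\Lambda^2R^{-2}y+C\|g\|_{L^\infty}^{4/3}.\tag{5.2}$$

At almost every time, $y'=y_i'$ for a maximizing index $i$. Hence
$$y'+\tfrac{c_1}2y^2\le C\Lambda^4R^{-4}+C\|g\|_{L^\infty}^{4/3}.$$
The integral of the right side over $\mathcal I$ is $O(\Lambda^4R^{-2})$. Subtract the primitive of the right side from $y$ and compare with the equation $z'=-\frac{c_1}2z^2$. This shows $y\lesssim\Lambda^4R^{-2}$ on the second half $\mathcal I'$ of $\mathcal I$, whatever the initial value. Integrating (5.2), we get $\int_{\mathcal I'}e_i\lesssim\Lambda^6R^{-2}$.

Next, test with $\eta_i^2\partial_t\psi=\eta_i^2\partial_t\psi_1+\eta_i^2\partial_t\psi_2$. This gives
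$$e_i'+\langle(\partial_t\psi)^2\rangle_i=\langle g\,\partial_t\psi\rangle_i-2R^{-d}\sum_k\int\eta_i\,\partial_t\psi_k\,a_k\nabla\psi_k\cdot\nabla\eta_i.$$
Let $\chi$ increase linearly from $0$ to $1$ on $\mathcal I'$. Put $q_i=\int_{\mathcal I'}\chi\langle(\partial_t\psi)^2\rangle_i$ and $q=\max_iq_i$. Multiply by $\chi$, integrate, and apply (5.1) to $\partial_t\psi$. We obtain
$$e_i(t_0)+q_i\lesssim R^{-2}\int_{\mathcal I'}e_i+R^{-4}+\frac\Lambda R\Big(q\int_{\mathcal I'}e_i\Big)^{1/2}\lesssim\Lambda^6R^{-4}+\Lambda^4R^{-2}q^{1/2}.$$
Taking the maximum over $i$ gives first $q\lesssim\Lambda^8R^{-4}$ and then $e_i(t_0)\lesssim\Lambda^8R^{-4}$. ∎

We call the data *classical* if $\varepsilon>0$ and $v_0,w_0\in\mathcal S$. In this case the right side of (4.2) is a polynomial in $v$ with coefficients in $L^\infty L^6$, minus $\omega$. The contraction principle gives a solution $v\in C([0,t_1];\mathcal C^1)$ with $Lv\in L^\infty L^6$. It can be continued as long as $\|v\|_{L^\infty}$ stays bounded.

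In the next two lemmas $N$ is a large parameter. We write $\mathsf A\lessapprox\mathsf B$ if $\mathsf A\le CN^{c_0\kappa}\mathsf B$, where $c_0$ is a numerical constant independent of $\kappa$, and $C$ is independent of $N$, $\varepsilon$ and the data.

**Lemma 5.4** (A priori bound on short intervals). *Let $v$ be a solution with classical data, let $N$ be large and $\mathfrak n\le N^\kappa$. Assume that $\|v\|_{L^\infty}\le N$ and $\|\omega\|_{L^6}\le N^2$ on $[t_0-2N^{-2},t_0]$. Then on $[t_0-N^{-2},t_0]$ we have $F_2=-v^3+g_1+g_2$, and*
$$\|F_1\|_{L^\infty\mathcal C^{-1-2\kappa}}\lessapprox N,\quad\|g_1\|_{L^{1/\kappa}\mathcal C^{-3/5}}\lessapprox N^2,\quad\|g_2\|_{L^\infty L^\infty}\lessapprox N^{13/5},\quad\|v\|_{L^\infty\mathcal C^{3/5}}\lessapprox N^{8/5}.$$

*Proof.* All norms are taken on $[t_0-2N^{-2},t_0]$. The bound on $F_1$ follows from (2.5). Let $\chi$ vanish before $t_0-2N^{-2}$, equal $1$ after $t_0-N^{-2}$, and be linear in between. Then
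$$\chi v=-3K((\chi\varphi)\prec V)+y,\qquad y=K(\chi F_2+\chi'v).$$
Multiply (4.2) by $\chi$ and insert this expression into $(\chi v)\succeq V$. We find $\chi F_2=-\chi v^3+g_1+g_2$, where
$$
\begin{aligned}
g_1&=9\mathcal T(\chi\varphi)+\chi\,(v^2\prec Z_2+v\prec Z_1+Z_0-\omega),\\
g_2&=-3y\succeq V+(\chi v^2)\succeq Z_2+(\chi v)\succeq Z_1.
\end{aligned}
$$
By causality we may extend $\chi\varphi$ beyond $t_0$ as a function constant in time. Let
$$\Xi=N^3+N^{3/5}\|g_1\|_{L^{1/\kappa}\mathcal C^{-3/5}}+\|g_2\|_{L^\infty L^\infty}.$$
This quantity is finite, because the data are classical. We have $|\chi v^3|+|\chi'v|\le2N^3$. So (2.3) with $\tau=2N^{-2}$ gives
$$\|y\|_{L^\infty\mathcal C^{6/5}}\lessapprox N^{-4/5}\Xi,\qquad\|\chi v\|_{L^\infty\mathcal C^{3/5}}\lessapprox N^{-7/5}\Xi,\qquad\|\chi\varphi\|_{C^\kappa([0,1]\times\overline G)}\lessapprox N^{-2}\Xi.$$
Here $K(\chi F_1)$ contributes only $\lessapprox N^{3/5}$ to the second norm, and $K(\chi F_1)$ and $\chi\hat Y$ contribute $\lessapprox1$ to the third.

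Now use (2.5), the bound on $\mathcal T$ in $\mathcal X^\kappa_{2/\kappa}$, and $\|\chi v^2\|_{C^{11/20}}\lesssim N\|\chi v\|_{3/5}$. We obtain
$$\|g_1\|_{L^{1/\kappa}\mathcal C^{-3/5}}\lessapprox N^2+N^{-2}\Xi,\qquad\|g_2\|_{L^\infty L^\infty}\lessapprox N^{-2/5}\Xi.$$
Thus $\Xi-N^3\lessapprox N^{13/5}+N^{-2/5}\Xi$. For small $\kappa$ and large $N$ this implies $\Xi\le2N^3$, and all the claims follow. ∎

**Lemma 5.5** (Coming down from infinity). *Let $0<\sigma\le\frac1{20}$ and $\nu=1/(2-2\sigma)$, and let $\kappa$ be small in terms of $\sigma$. For classical data the solution exists on $[0,1]$. With $M_*=C(\mathfrak n^{1/\kappa}+\|w_0\|_{L^6}^{1/2})$ it satisfies*

$$\|v(t)\|_{L^\infty}\le M_*t^{-\nu},\qquad\|v(t)\|_{3/5}\lesssim(M_*t^{-\nu})^{5/3}.\tag{5.3}$$

*Moreover, $\|F\|_{\mathbb F}$ is bounded in terms of $\|\mathcal D\|$ alone.*

*Proof.* Let $[0,t_1]$ be an interval of existence, and let $M=\max_{t\le t_1}t^\nu\|v(t)\|_{L^\infty}$ be attained at $t_0$. Suppose that $M>M_*$. We derive a contradiction if the constant in $M_*$ is large. Put
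$$N=2\|v(t_0)\|_{L^\infty}=2Mt_0^{-\nu},\qquad R=N^{-1+\sigma},\qquad\ell=N^{-4/3}.$$
Then $\mathfrak n\le N^\kappa$ and $R^2=(2M)^{-1/\nu}t_0\le t_0/8$. On $[t_0/2,t_0]$ we have $\|v\|_{L^\infty}\le N$ and $\|\omega\|_{L^6}\le\|w_0\|_{L^6}+CM\le N^2$. So Lemma 5.4 applies to all intervals of length $N^{-2}$ which end in $\mathcal I=[t_0-R^2,t_0]$.

Let $\psi=P_{\ell^2}v$. On each of these intervals, $L\psi+\psi^3=g$ with
$$g=P_{\ell^2}(F_1+g_1+g_2)+(\psi^3-v^3)+(1-P_{\ell^2})(v^3).$$
By (2.2),
$$\|\psi-v\|_{L^\infty}\lessapprox\ell^{3/5}N^{8/5}=N^{4/5}.$$
Together with $\|v^3\|_{3/5-2\kappa}\lesssim N^2\|v\|_{3/5}$, this bounds the last two terms of $g$ by $\lessapprox N^{14/5}$. In $L^{1/\kappa}L^\infty$, the first term is
$$\lessapprox\ell^{-1}N+\ell^{-3/5}N^2+N^{13/5}\lesssim N^{14/5}.$$
Use Hölder's inequality on each short interval and sum. Since $6-6\sigma>28/5$, we get
$$\int_{\mathcal I}\|g\|_{L^\infty}^2\,dt\le CN^{c_0\kappa}R^2N^{28/5}\le R^{-4}.$$
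Proposition 5.3 now gives, for every $x$,
$$\int_{B_R(x)}\psi(t_0)^4\lessapprox N^{(1-\sigma)(4-d)}.$$

On the other hand, $|v(t_0,x_0)|=N/2$ for some $x_0$, and $\|v(t_0)\|_{C^{3/5-\kappa}}\lessapprox N^{8/5}$. Hence $|\psi(t_0)|\ge N/4$ on a ball $B_\varrho(x_0)$ with $\varrho\le R$ and $\varrho^{-1}\lessapprox N$. Therefore
$$N^{4-d}\lessapprox\int_{B_R(x_0)}\psi(t_0)^4.$$
Since $4-d\ge1$, the two estimates imply $N^\sigma\lessapprox1$. This is false for small $\kappa$ and large $N$.

We have proved the first bound in (5.3), and hence existence on $[0,1]$. Now apply Lemma 5.4 at any time $t$ with $N=2M_*t^{-\nu}$. This gives the second bound in (5.3). It also bounds $F$ on $[\tau_0,1]$ in terms of $\tau_0$ and $M_*$. On $[0,\tau_0]$, Proposition 4.2 applies. ∎

*Proof of Theorem 5.1.* We may assume $\nu\le\frac{10}{19}$, so that Lemma 5.5 applies. For $\varepsilon>0$, all data are limits of classical data. For $\varepsilon=0$ the same holds almost surely, by passing to a subsequence in Proposition 3.1.

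By Lemma 5.5 and Proposition 4.2(b), the corresponding solutions form a Cauchy sequence in $\mathbb F$. By Lemma 4.1, their limit solves (4.3) on $[0,1]$. It is unique, satisfies (5.3), and is bounded and Lipschitz continuous on bounded sets of data. The data converge in probability as $\varepsilon\to0$. This proves (a) and (b) on $[0,1]$.

Since $X$ is stationary, the construction can be repeated on any interval $[s,s+1]$, and the corresponding variables $\mathfrak n_s$ have uniformly bounded moments. Iteration gives (a) and (b) in general. By (a), the solution does not depend on $\kappa$ or on the choice of the restarting times.

The first estimate in (c) follows from (5.3), because $u-X=\bar u+v-\hat Y$. Next, $\frac53\nu<1$. So (5.3) gives, for $0\le t\le1$,

$$
\begin{aligned}
\|w(s+t)-e^{-bt}w(s)\|_{L^6}&\lesssim\mathfrak n_s^{1/\kappa}+\|w(s)\|_{L^6}^{1/2},\\
\|w(s+t)-e^{-bt}w(s)\|_{1/5}&\lesssim\big(\mathfrak n_s^{1/\kappa}+\|w(s)\|_{L^6}^{1/2}\big)^{5/3}.
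\end{aligned}\tag{5.4}
$$

By Young's inequality, $\|w(s+1)\|_{L^6}\le e^{-b/2}\|w(s)\|_{L^6}+C\mathfrak n_s^{1/\kappa}$. Iterating, we obtain the moment bound for $w$. The bound for $u(t)-X(t)$ follows from (5.3) on $[t-1,t]$. ∎

## 6. The invariant measure

**Theorem 6.1.** *In the situation of Theorem 5.1, let $I$ be independent of time. Then $(u,w)$ is a Markov process on $\mathcal E$ with the Feller property, and it has an invariant probability measure. If $1/h\in L^\infty(G)$, this measure is unique.*

The variable $w$ is neither forced nor smoothed. We therefore couple two solutions exactly in $u$ and only asymptotically in $w$.

**Lemma 6.2.** *Let $1/h\in L^\infty(G)$ and $z,\tilde z\in\mathcal E$. There is a constant $\Gamma$ with the following property. For every $\varepsilon$ there are an event $\Omega_\varepsilon$ of probability at least $\frac34$ and an adapted process $g$ with $\int_0^\infty\|g\|_{L^2}^2\,dt\le\Gamma$ such that, for every $T\ge1$,*
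$$1_{\Omega_\varepsilon}\sup_{1\le t\le T}\big(\|\hat z_\varepsilon(t)-z_\varepsilon(t)\|_{\mathcal E}-\Gamma e^{-bt}\big)_+\to0\quad\text{in probability as }\varepsilon\to0.$$
*Here $z_\varepsilon$ solves (4.1) with initial value $z$, and $\hat z_\varepsilon$ solves (4.1) with initial value $\tilde z$ and with $W+\int_0^\cdot h^{-1}g\,dt$ in place of $W$.*

*Proof.* Write $z=(u_0,w_0)$ and $\tilde z=(\tilde u_0,\tilde w_0)$. Let $\Omega_\varepsilon=\{\mathfrak n\le\Gamma_0\}$ with $\Gamma_0$ large, and let $v$ and $F$ belong to $z_\varepsilon$. With $\chi(t)=(1-t/\tau)_+$, consider
$$L\rho=(Z_1-3V-9\mu)\rho+Z_2(2v\rho+\chi\rho^2)-(3v^2\rho+3\chi v\rho^2+\chi^2\rho^3),\qquad\rho(0)=\tilde u_0-u_0.$$
As in (4.3), write this as a fixed point equation for $F'=(F_1',F_2')$ with $F_1'=-3\rho\prec V$. The estimates of Lemma 4.1 apply to it, uniformly in $0\le\chi\le1$. Hence there is a deterministic $\tau\le1$, independent of $\varepsilon$, such that on $\Omega_\varepsilon$ it has a unique solution on $[0,\tau]$ with $\|F'\|_{\mathbb F}\le1$. In particular $\|\rho\|_{L^3L^\infty}\lesssim1$. Set
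$$\theta(t)=e^{-bt}(\tilde w_0-w_0)+c\int_0^te^{-b(t-s)}\chi\rho\,ds,\qquad g=\chi'\rho+\theta.$$
On $\Omega_\varepsilon$ and for large $\Gamma$, we have $\|\theta(t)\|_{L^6}\le\Gamma e^{-bt}$, $\int_0^\infty\|g\|_{L^2}^2<\Gamma$ and $\int_0^\infty\|g\|_{L^6}\le\Gamma$.

To define $g$ on all of $\Omega$, use the maximal solution $\rho$, which is adapted. Set $g=0$ from the first time $t$ at which $\|F'\|_{\mathbb F(0,t)}=2$ or $\int_0^t\|g\|_{L^2}^2=\Gamma$. On $\Omega_\varepsilon$ this never happens. By Girsanov's theorem, $\hat z_\varepsilon$ exists globally. It solves (4.1) with current $I+P_\varepsilon g$.

Substitution into (4.2) shows that, on $\Omega_\varepsilon$, the pair $z_\varepsilon+(\chi\rho,\theta)$ solves (4.1) with initial value $\tilde z$ and current $I+g$. On $[0,1]$ it corresponds to
$$(F_1+\chi F_1',\ F_2+\chi F_2'+\chi'\rho),$$
which is bounded in $\mathbb F$. On later unit intervals it corresponds to the same element of $\mathbb F$ as $z_\varepsilon$. Finally, (2.2) and $L^6\subset\mathcal C^{-1/2}$ give
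$$\|g-P_\varepsilon g\|_{L^1(\mathbb R_+;\mathcal C^{-3/5})}\lesssim\varepsilon^{1/30}\Gamma.$$
The claim follows from Proposition 4.2(b), applied on successive unit intervals. ∎

*Proof of Theorem 6.1.* The solutions of (4.1) are Markov processes. Their convergence is uniform on bounded sets of initial data, so the Markov property passes to the limit. The Feller property follows from Theorem 5.1(b).

Start from $(u_0,w_0)=0$. By Theorem 5.1(c) and iteration of (5.4), the moments of $(u(t),w(t))$ in $\mathcal C^{-11/20}\times\mathcal C^{1/5}$ are bounded for $t\ge1$. This space embeds compactly into $\mathcal E$. The Krylov–Bogoliubov theorem gives an invariant measure.

Let $1/h$ be bounded, and suppose that uniqueness fails. Then there are two distinct ergodic measures $\pi$ and $\tilde\pi$. Choose a bounded Lipschitz function $\Psi$ on $\mathcal E$ with $\pi(\Psi)=4$ and $\tilde\pi(\Psi)=0$. Let $\Psi_T$ denote its average over $[0,T]$ along a path. By the ergodic theorem there are $z,\tilde z\in\mathcal E$ such that $\Psi_T\to4$ almost surely for the solution starting from $z$, and $\Psi_T\to0$ almost surely for the solution starting from $\tilde z$.

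For all large $T$, Theorem 5.1(a) and Lemma 6.2 give
$$\liminf_{\varepsilon\to0}\mathbb P(\Psi_T(\hat z_\varepsilon)>2)\ge\tfrac12.$$
Let $\tilde z_\varepsilon$ be the solution of (4.1) starting from $\tilde z$. By Girsanov's theorem and the Cauchy–Schwarz inequality,
$$\mathbb P(\Psi_T(\hat z_\varepsilon)>2)^2\le\exp\big(\Gamma\|h^{-1}\|_{L^\infty}^2\big)\,\mathbb P(\Psi_T(\tilde z_\varepsilon)>2).$$
The right side tends to zero if we let first $\varepsilon\to0$ and then $T\to\infty$. This is a contradiction. ∎
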